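\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Can}{\mathcal C}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\LC}{\mathrm{LC}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Wire}{\mathrm{Wire}}
\newcommand{\lend}{{\triangleright}}
\newcommand{\rend}{{\triangleleft}}
\newcommand{\rs}{{\upharpoonright}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ltr}{lt}
\DeclareMathOperator{\dec}{dec}
\setlist[enumerate]{label=(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}

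\title{The Modal Logic of $\R\times\R$ is $\Pi^2_1$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A product of two topological spaces interprets a modal language with one box for the horizontal interior and one for the vertical interior.
Van Benthem, Bezhanishvili, ten Cate and Sarenac showed that the logic of $\Q\times\Q$ is the fusion of $\mathsf{S4}$ with itself, and left the case of $\R\times\R$ open.
Kremer proved that the fusion is incomplete for the real plane, which raised the problem of finding the missing axioms.
We show that no recursive set of axioms suffices: the logic of $\R\times\R$ is $\Pi^2_1$-complete.
In particular it is undecidable, and there is a formula that is satisfiable on the plane if and only if the continuum hypothesis holds.
The proof builds on a connectedness argument from intuitionistic temporal logic, which we combine with the Baire category theorem.
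\end{abstract}

\section{Introduction}

Reading the box as topological interior gives one of the oldest semantics for modal logic, and it has made modal languages a standard tool for reasoning about space. Three lines of work form the background to this paper.

\paragraph{Logics of a single space.}
McKinsey and Tarski \cite{MT} proved that $\mathsf{S4}$ is the logic of every separable metric space without isolated points. Thus $\Q$, $\R$ and $\R^2$ all have the same decidable logic.

\paragraph{Products of Kripke frames.}
A language with one box for each coordinate can express interactions between dimensions, such as the commutativity law $\Box_1\Box_2p\leftrightarrow\Box_2\Box_1p$. The logic $\mathsf{S4}\times\mathsf{S4}$ of products of preorders is finitely axiomatizable \cite{GS} but undecidable \cite{GKWZ}.

\paragraph{Products of topological spaces.}
Van Benthem, Bezhanishvili, ten Cate and Sarenac \cite{BBCS} combined these ideas by interpreting $\Box_1$ and $\Box_2$ as the interior along horizontal and vertical lines. They found that the interaction laws disappear. The logic of all topological products, and already that of $\Q\times\Q$, is the fusion $\mathsf{S4}\oplus\mathsf{S4}$. They left the logic of $\R\times\R$ undetermined.
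\bigskip

The closest result to ours is due to Kremer \cite{Kremer}, who showed that $\R\times\R$ validates formulas outside the fusion. Axiomatizations have since been found for several classes of products, for instance by Kudinov \cite{Kudinov} and by Kashchenko and Kudinov \cite{KK}. To the best of our knowledge, it has remained open whether the logic of the real plane is axiomatizable or decidable. Undecidability over Euclidean spaces is known for languages that can state global conditions on regions, such as connectedness \cite{KNPZ}, but the two boxes are purely local.

In this paper we settle the problem. We show that validity on $\R\times\R$ is many-one equivalent to the truth of $\Pi^2_1$ sentences of third-order arithmetic. Hence the logic is not recursively enumerable, nor even definable in second-order arithmetic, and it depends on the ambient set theory.

The difficulty is a lack of uniformity. A formula $\Box_2\Box_1\alpha$ provides infinitely many horizontal segments on which $\alpha$ holds, with no lower bound on their lengths. Boudou, Di\'eguez, Fern\'andez-Duque and Kremer \cite{BDFK} met the same phenomenon in intuitionistic temporal logic, where `henceforth' needs one neighbourhood that serves for infinitely many moments. They observed that for this reason the constant domain axiom fails in topological semantics. They also showed that its instance for a proposition and its negation is valid on Euclidean spaces, because on a \emph{connected} neighbourhood any number of locally constant predicates are constant simultaneously. Their proof works with the connected components of open sets.

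We apply that idea with parallel lines in place of moments of time. Connectedness allows a locally constant variable to carry information across a prescribed distance, on continuum many lines at once, and chains of overlapping components allow us to write finite words on the axes. We add two applications of the Baire category theorem, which Fern\'andez-Duque \cite{FD} has used before to obtain validities in dynamic topological logic. The first produces a dense supply of long lines in both directions. The second is a form of K\"onig's diagonal argument that the continuum has uncountable cofinality, and it ensures that every real is coded by a long line. Since the language cannot tell left from right, our words may be folded back on themselves. We deal with this by the parity proof of the mountain climbing theorem \cite{GPY}.

\medskip
\noindent{\sc Layout.}
Section \ref{SecSyntax} fixes the language and gives the upper bound. Section \ref{SecMesh} obtains dense families of lines, and Section \ref{SecConn} draws the consequences of connectedness. Section \ref{SecWires} represents computable relations in the plane. Section \ref{SecThird} gives a normal form for $\Sigma^2_1$ sentences, which Section \ref{SecRed} uses to prove the main theorem. Section \ref{SecConc} ends with two questions.

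\section{Syntax and semantics}\label{SecSyntax}

In this section we recall the logic of \cite{BBCS} and fix some conventions. We work in $\mathsf{ZFC}$. Formulas are given by the grammar
\[\varphi,\psi::=\bot\mid \mathsf p\mid\varphi\to\psi\mid\Box_1\varphi\mid\Box_2\varphi,\]
where $\mathsf p$ ranges over countably many variables. The other Boolean connectives are defined classically, and $\Diamond_i$ abbreviates $\neg\Box_i\neg$.

Unless it is called closed, an \emph{interval} is a non-empty open interval of $\R$, possibly unbounded. A \emph{rectangle} is a product of two intervals. If $I$ is an interval, then $I\times\{y\}$ is a \emph{$1$-segment} and $\{x\}\times I$ is a \emph{$2$-segment}. A segment is a \emph{line} if $I=\R$.

\begin{definition}
A \emph{model} assigns a subset of $\R^2$ to each variable. The Boolean connectives are evaluated pointwise, and $\Box_i\varphi$ is true at a point if the point lies on an $i$-segment at all of whose points $\varphi$ is true. A formula \emph{holds on} a set if it is true at each of its points. It is \emph{satisfiable} if it is true at some point of some model. We write $\Log(\R\times\R)$ for the set of formulas whose negations are not satisfiable.
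\end{definition}

Truth inside a rectangle depends only on the values of the variables in that rectangle. Moreover, a rectangle can be mapped onto $\R^2$ by a product of two increasing homeomorphisms that sends any chosen point to the origin, and such maps preserve truth. We may therefore regard the restriction of a model to a rectangle as a model, and we may place a copy of any model in any rectangle.

\begin{example}\label{ExHoles}
Let $Z$ be a countable dense subset of $\R^2$ with no two points on a common horizontal or vertical line, and let $\mathsf p$ be true exactly outside $Z$. Every formula $\Box_{i_1}\cdots\Box_{i_n}\mathsf p$ is then true outside $Z$, although $\mathsf p$ holds on no rectangle.
\end{example}

A set is \emph{regular open} if it is the interior of its closure. We call a family of bounded intervals \emph{separated} if each member has positive distance from the union of the others.

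\begin{lemma}\label{LemSep}
The union $U$ of a separated family is regular open.
\end{lemma}

\begin{proof}
Let $x\in\overline U\setminus U$. Any interval around $x$ meets a member of the family, and hence contains an endpoint of that member. Just beyond this endpoint there are points outside $\overline U$. So $x$ is not interior to $\overline U$.
\end{proof}

Let $\Can=2^\N$ be the Cantor space. A \emph{$\Sigma^2_1$ sentence} has the form $\exists A\,\psi$, where $A$ ranges over the subsets of $\Can$ and $\psi$ is a formula of second-order arithmetic with additional atoms $X\in A$. A \emph{$\Pi^2_1$ sentence} is the negation of such a sentence. A set is \emph{$\Pi^2_1$-complete} if it is many-one equivalent to the set of true $\Pi^2_1$ sentences.

\begin{proposition}\label{PropUpper}
From a formula $\varphi$ one can compute a $\Sigma^2_1$ sentence that is true if and only if $\varphi$ is satisfiable.
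\end{proposition}

\begin{proof}
The truth clauses translate $\varphi$ into a first-order formula over $(\R,<)$ with finitely many binary predicates. Real numbers can be coded in second-order arithmetic, and the predicates can then be coded by a single subset of $\Can$.
\end{proof}

\section{Meshes}\label{SecMesh}

Example \ref{ExHoles} shows that iterated boxes do not impose a condition on a whole rectangle. In this section we obtain a weaker substitute for the universal modality.

\begin{definition}\label{DefMesh}
A formula $\alpha$ \emph{holds on a mesh} in a model if both of the following sets are dense in $\R$:
\[D=\{x:\alpha\text{ holds on }\{x\}\times\R\},\qquad E=\{y:\alpha\text{ holds on }\R\times\{y\}\}.\]
\end{definition}

\begin{lemma}\label{LemBaire}
Suppose that $\Box_2(\Box_1\beta\wedge\Diamond_2\Diamond_1\psi)$ is true at a point of a rectangle $B$. Then there is a rectangle $I\times J\subseteq B$ containing a point where $\psi$ is true, such that $\beta$ holds on $I\times\{y\}$ for a dense set of $y\in J$. The same is true with the coordinates exchanged.
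\end{lemma}

\begin{proof}
Let the point be $(x_0,y_0)$ and put $I_n=(x_0-\frac1n,x_0+\frac1n)$. Choose $N$ and an interval $J_0$ such that $I_N\times J_0\subseteq B$ and $\Box_1\beta\wedge\Diamond_2\Diamond_1\psi$ holds on $\{x_0\}\times J_0$. The sets $\{y\in J_0:\beta\text{ holds on }I_n\times\{y\}\}$, for $n\ge N$, cover $J_0$. By the Baire category theorem, the $n$th set is dense in an interval $J\subseteq J_0$ for some $n$. Since $\Diamond_2\Diamond_1\psi$ holds on $\{x_0\}\times J$, the formula $\psi$ is true somewhere in $I_n\times J$.
\end{proof}

We express that a variable is locally constant by the formulas
\[\LC_i(\mathsf q):=\Box_i\mathsf q\vee\Box_i\neg\mathsf q,\qquad \LC(\mathsf q):=\LC_1(\mathsf q)\wedge\LC_2(\mathsf q).\]
Since segments are connected, \emph{if $\LC_i(\mathsf q)$ holds on an $i$-segment, then $\mathsf q$ is constant on it}. This is the form that the connectedness argument of \cite{BDFK} takes here, and we will use it throughout.

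Given formulas $\varphi$ and $\alpha$, choose new variables $\mathsf a,\mathsf h,\mathsf v$ and define
\begin{align*}
H&:=\Box_1\Diamond_1\mathsf a\to\bigl(\LC_1(\mathsf h)\wedge(\mathsf h\wedge\Box_1\Diamond_1\mathsf v\to\alpha)\bigr),\\
V&:=\mathsf a\wedge\bigl(\Box_2\Diamond_2\mathsf h\to(\LC_2(\mathsf v)\wedge(\mathsf v\to\alpha))\bigr),\\
\Psi&:=\Box_1\bigl(\Box_2V\wedge\Diamond_1\Diamond_2(\varphi\wedge\Box_2\mathsf h\wedge\Box_1\mathsf v)\bigr),\\
\Theta(\varphi,\alpha)&:=\Box_2(\Box_1H\wedge\Diamond_2\Diamond_1\Psi).
\end{align*}

\begin{theorem}\label{ThmMesh}\
\begin{enumerate}
\item If $\Theta(\varphi,\alpha)$ is satisfiable, then there is a model in which $\alpha$ holds on a mesh and $\varphi$ is true at the origin.
\item If there is a model in which $\alpha$ holds everywhere and $\varphi$ is true at the origin, then $\Theta(\varphi,\alpha)$ is satisfiable.
\end{enumerate}
\end{theorem}

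\begin{proof}
(a) Apply Lemma \ref{LemBaire} to $\Theta(\varphi,\alpha)$, and then to $\Psi$ inside the resulting rectangle. We obtain a rectangle $I\times J$ and dense sets $D_0\subseteq I$, $E_0\subseteq J$ such that $H$ holds on $I\times E_0$ and $V$ holds on $D_0\times J$. The rectangle contains a point $(x_0,y_0)$ satisfying $\varphi\wedge\Box_2\mathsf h\wedge\Box_1\mathsf v$. By shrinking the rectangle around this point, we may assume that $\mathsf h$ holds on $\{x_0\}\times J$ and $\mathsf v$ holds on $I\times\{y_0\}$.

Since $\mathsf a$ holds on $D_0\times J$, the formula $\Box_1\Diamond_1\mathsf a$ holds on the whole rectangle. By $H$, the variable $\mathsf h$ is constant on $I\times\{y\}$ for each $y\in E_0$, so it holds on $I\times E_0$. Hence $\Box_2\Diamond_2\mathsf h$ holds on the rectangle. By $V$, in the same way, $\mathsf v$ holds on $D_0\times J$, and so does $\alpha$. Now $\Box_1\Diamond_1\mathsf v$ holds on the rectangle, and $H$ shows that $\alpha$ holds on $I\times E_0$. The restriction to $I\times J$ is the required model.

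(b) Let $\mathcal M$ be the given model. Enumerate $\Q$ as $q_1,q_2,\dots$ and put $J_n=(\frac1{2n+1},\frac1{2n})$ for $n\geq1$. For each $n$ choose a separated family of intervals $I_{n,i}\ni q_i$, where $1\le i\le n$.

We first define a model $\mathcal M_1$. Make $\mathsf a$ true everywhere, $\mathsf h$ true exactly on $\R\times\bigcup_nJ_n$, and $\mathsf v$ true exactly on the rectangles $I_{n,i}\times J_n$. For the other variables, place in each $I_{n,i}\times J_n$ a copy of $\mathcal M$ with its origin on the line $x=q_i$, and make them false elsewhere. By Lemma \ref{LemSep}, $\Box_2\Diamond_2\mathsf h\leftrightarrow\mathsf h$ and $\Box_1\Diamond_1\mathsf v\leftrightarrow\mathsf v$ hold everywhere. It follows that $H$ and $V$ hold everywhere. Each point $(q_i,0)$ satisfies $\Diamond_2(\varphi\wedge\Box_2\mathsf h\wedge\Box_1\mathsf v)$, so $\Psi$ is true at the origin.

Next, place in each rectangle $J_n\times I_{n,i}$ a copy of $\mathcal M_1$ with its origin on the line $y=q_i$, and make all variables false elsewhere. The formula $H$ holds inside the copies. It also holds outside them, since there $\Box_1\Diamond_1\mathsf a$ is false by Lemma \ref{LemSep}. Each point $(0,q_i)$ satisfies $\Diamond_1\Psi$, so $\Theta(\varphi,\alpha)$ is true at the origin.
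\end{proof}

\section{Connectedness}\label{SecConn}

In this section we show how local conditions on a mesh determine the values of variables over long distances. Fix a conjunction $\alpha$ and a model in which it holds on a mesh, with $D$ and $E$ as in Definition \ref{DefMesh}. A point is \emph{good} if it lies on some segment, however short, on which $\alpha$ holds. Every rectangle contains good points.

\begin{definition}
A variable $\mathsf q$ is a \emph{column variable} if $\LC_2(\mathsf q)$ and $\mathsf q\leftrightarrow\Box_1\Diamond_1\mathsf q$ are conjuncts of $\alpha$. It is a \emph{row variable} if $\LC_1(\mathsf q)$ and $\mathsf q\leftrightarrow\Box_2\Diamond_2\mathsf q$ are conjuncts of $\alpha$.
\end{definition}

\begin{lemma}\label{LemStripe}
For each column variable $\mathsf q$ there is an open set $|\mathsf q|\subseteq\R$ such that a good point $(x,y)$ satisfies $\mathsf q$ if and only if $x\in|\mathsf q|$. The same holds for row variables, with $y$ in place of $x$.
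\end{lemma}

\begin{proof}
The variable $\mathsf q$ is constant on $\{x\}\times\R$ for each $x\in D$. Let $D_{\mathsf q}$ be the set of $x\in D$ for which it is true there, and let $|\mathsf q|$ be the interior of the closure of $D_{\mathsf q}$.

Suppose that $\alpha$ holds on a segment $I\times\{y\}$, and let $U$ be the set of $x\in I$ such that $(x,y)$ satisfies $\mathsf q$. Then $U$ is regular open in $I$ and $U\cap D=D_{\mathsf q}\cap I$. Since $U\cap D$ is dense in $U$, we get $U=|\mathsf q|\cap I$. If instead $\alpha$ holds on a $2$-segment, then $\mathsf q$ is constant on it. The segment meets a line $\R\times\{y\}$ with $y\in E$, to which the first case applies.
\end{proof}

\begin{lemma}\label{LemCell}
Let $\mathsf q$ be a column variable and $\mathsf q'$ a row variable, and let $\mathsf q\wedge\mathsf q'\to\LC(\mathsf r)$ be a conjunct of $\alpha$. If $I\subseteq|\mathsf q|$ and $J\subseteq|\mathsf q'|$ are intervals, then $\mathsf r$ has the same value at all good points of $I\times J$.
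\end{lemma}

\begin{proof}
By Lemma \ref{LemStripe}, $\mathsf r$ is constant on every segment inside $I\times J$ on which $\alpha$ holds. The segments $\{x\}\times J$ with $x\in D\cap I$ cross all the segments $I\times\{y\}$ with $y\in E\cap J$, so all of these carry the same value. Every other segment inside $I\times J$ crosses one of them.
\end{proof}

Connectedness also provides an existential quantifier. We write $\vec\beta$ for a triple of formulas $(\beta,\beta_0,\beta_1)$.

\begin{definition}
An \emph{$i$-span for $\vec\beta$} is an $i$-segment on which $\beta$ holds and which contains a point satisfying $\beta_0$ and a point satisfying $\beta_1$. We define $\Span_i(\vec\beta,\vec\chi)$ to be
\[\beta\to\Bigl(\neg(\mathsf t_0\wedge\mathsf t_1)\wedge(\Box_i\mathsf t_0\vee\Box_i\mathsf t_1\vee\Box_i\chi)\wedge\bigwedge_{e<2}\bigl((\beta_e\to\Box_i\mathsf t_e)\wedge(\mathsf t_e\wedge\chi\to\chi_e)\bigr)\Bigr).\]
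Each use of this abbreviation has its own new variables $\mathsf t_0,\mathsf t_1$.
\end{definition}

In the next lemma we identify each line with $\R$.

\begin{lemma}\label{LemSpan}
The following hold in any model.
\begin{enumerate}
\item If $\Span_i(\vec\beta,\vec\chi)$ holds on an $i$-span for $\vec\beta$, then that span contains an $i$-span for $\vec\chi$.
\item Suppose that $\beta$ defines an open set on each line in direction $i$, and that in each component $Z$ of this set, $\chi$ defines a bounded interval $(l,r)$. Suppose also that $\chi_0$ holds on an initial subinterval of $(l,r)$ and $\chi_1$ on a final one, and that within $Z$ the formula $\beta_0$ is true only before $l$ and $\beta_1$ only after $r$. Then $\mathsf t_0,\mathsf t_1$ can be interpreted so that $\Span_i(\vec\beta,\vec\chi)$ holds everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $T_0$, $T_1$ and $W$ be the open subsets of the span defined by $\Box_i\mathsf t_0$, $\Box_i\mathsf t_1$ and $\Box_i\chi$. They cover the span, and $T_0,T_1$ are disjoint and non-empty. Suppose that no component of $W$ meets both $T_0$ and $T_1$. Add to $T_0$ the components that meet it, and add the others to $T_1$. This splits the span into two disjoint non-empty open sets, which is impossible. So some component meets both, and it is a span for $\vec\chi$.

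(b) In each $Z$, make $\mathsf t_0$ true exactly before $l+\eta$ and $\mathsf t_1$ true exactly after $r-\eta$, for a sufficiently small $\eta>0$.
\end{proof}

\section{Wires}\label{SecWires}

In this section we represent computable relations in the plane. A natural number will be represented by a word, written on an axis as a chain of overlapping intervals. A word on the horizontal axis and a word on the vertical axis are compared in the rectangle that they determine.

Our words are generated by a one-way cellular automaton. Let $\Sigma$ be a finite set containing two end markers $\lend,\rend$, and let $\delta\colon\Sigma^2\to\Sigma$. The set of \emph{letters} is the disjoint union $\Gamma=\{\lend,\rend\}\cup\Sigma^2$. The \emph{value} of a letter is given by $\val\lend=\lend$, $\val\rend=\rend$ and $\val(s,s')=\delta(s,s')$. We define words $w_n=w_n(0)\cdots w_n(n)$, for $n\ge1$, by
\[w_n(0)=\lend,\qquad w_n(n)=\rend,\qquad w_{n+1}(l)=\bigl(\val w_n(l-1),\val w_n(l)\bigr)\quad(1\le l\le n).\]
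The next lemma uses the standard simulation of Turing machines by such automata.

\begin{lemma}\label{LemWords}
From programs deciding finitely many relations $R_i\subseteq\N^2$, one can compute $\Sigma$, $\delta$ and sets $\Gamma_\star,\Gamma_i,\Gamma_i'\subseteq\Gamma$ such that the following hold for some injection $t\colon\N\to\{2,3,\dots\}$.
\begin{enumerate}
\item The word $w_{t(m)}$ has a letter from $\Gamma_\star$ at exactly one position $o(m)$, and has letters from $\Gamma_i\cup\Gamma_i'$ only at later positions. No other word $w_n$ has a letter from $\Gamma_\star$.
\item $R_i(m,m')$ holds if and only if there is $l$ such that $w_{t(m)}(o(m)+l)\in\Gamma_i$ and $w_{t(m')}(o(m')+l)\in\Gamma_i'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define finite sets of positive integers by
\begin{align*}
S^i_m&=\{2m+1\}\cup\{2m'+2:m'<m\text{ and }R_i(m,m')\},\\
T^i_{m'}&=\{2m'+2\}\cup\{2m+1:m\le m'\text{ and }R_i(m,m')\}.
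\end{align*}
Then $R_i(m,m')$ holds if and only if $S^i_m$ meets $T^i_{m'}$.

Take a Turing machine that starts at square $0$ of a blank two-way tape, with two output tracks for each $i$. For $m=0,1,\dots$ in turn, it marks exactly the squares in $S^i_m$ and $T^i_m$ on these tracks, returns to square $0$, and spends one step in a state $\star$ that it uses at no other time. Regard the state as part of the scanned symbol. Each step then applies a rule $\theta(a,b,c)$ to every square and its two neighbours, and at time $s$ all squares outside $[-s,s]$ carry the blank $\#$.

Let $\Sigma$ consist of the end markers, the tape symbols, and formal pairs $\langle a,b\rangle$ of tape symbols. Let $\delta(\lend,\rend)$ be the initially scanned symbol, and put
\begin{align*}
\delta(\lend,b)&=\langle\#,b\rangle,&\delta(a,b)&=\langle a,b\rangle,&\delta(a,\rend)&=\langle a,\#\rangle,\\
\delta(\lend,\langle\#,c\rangle)&=\theta(\#,\#,c),&\delta(\langle a,b\rangle,\langle b,c\rangle)&=\theta(a,b,c),&\delta(\langle a,\#\rangle,\rend)&=\theta(a,\#,\#).
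\end{align*}
The remaining values of $\delta$ are arbitrary. By induction, the values of the inner letters of $w_{2s+2}$ list the squares $-s,\dots,s$ at time $s$, and those of $w_{2s+3}$ are formal pairs. Let $\Gamma_\star$, $\Gamma_i$ and $\Gamma'_i$ consist of the letters whose value is a tape symbol showing, respectively, the state $\star$, a mark on the first track for $i$, and a mark on the second.
\end{proof}

Fix such data for the rest of the section, and assume that equality $R_=$ and inequality $R_{\ne}$ are among the relations. Put
\begin{align*}
Q_0&=\{(\lend,\lend)\}\cup\{(\gamma,(s,\val\gamma)):\gamma\in\Gamma\setminus\{\lend\},\ s\in\Sigma\},\\
Q_1&=\{(\rend,\rend)\}\cup\{(\gamma,(\val\gamma,s)):\gamma\in\Gamma\setminus\{\rend\},\ s\in\Sigma\}.
\end{align*}
For $0\le l\le n+1$ and $\gamma\in\Gamma$, the definition of $w_{n+1}$ gives
\begin{equation}\label{EqSucc}
\gamma=w_{n+1}(l)\iff(w_n(l-e),\gamma)\in Q_e\text{ for every }e\in\{0,1\}\text{ with }0\le l-e\le n.
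\end{equation}

A \emph{type} is a pair $a\in\Gamma\times\mathbb Z_3$, with \emph{letter} $\ltr a$ and \emph{residue} $\res a$. We use column variables $\mathsf f,\mathsf f_0,\mathsf f_1,\mathsf u$, and a column variable $\mathsf c_a$ for each type $a$. Their primed copies are row variables. We also use variables $\mathsf s$, $\mathsf r_i$ and $\mathsf d^e_{ab}$, where $a,b$ are types and $e\in\{0,1,\star\}$. For $B\subseteq\Gamma$, let $\mathsf c_B$ be the disjunction of the $\mathsf c_a$ with $\ltr a\in B$, and define $\mathsf c'_B$ likewise. The \emph{mirror image} of a formula is obtained by exchanging $\Box_1$ with $\Box_2$ and every variable with its primed copy.

\begin{definition}
The formula $\Wire$ is the conjunction of the formulas declaring the above column and row variables, all the formulas in Table \ref{TabWire}, and the mirror images of (W1)--(W7). We also put
\[\rho_i:=\mathsf r_i\wedge\mathsf c_{\Gamma_\star}\wedge\mathsf c'_{\Gamma_\star},\qquad \mathrm{seed}:=\mathsf c_{(\lend,0)}\wedge\mathsf c_{(\rend,1)},\]
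and write $\mathrm{seed}'$ for the mirror image of $\mathrm{seed}$.
\end{definition}

\begin{table}[ht]\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}\hline
(W1)&$\mathsf c_a\to\mathsf u$\\
(W2)&$\neg(\mathsf c_a\wedge\mathsf c_b)$&if $a\ne b$ and $\res b=\res a$,\\
&&or $\ltr a=\lend$ and $\res b=\res a-1$\\
(W3)&$\mathsf c_a\wedge\mathsf c'_b\to\LC(\mathsf d^e_{ab})$, \ $\mathsf u\wedge\mathsf u'\to\LC(\mathsf s)$\\
(W4)&$\mathsf c_a\wedge\mathsf c_{a^*}\wedge\mathsf c'_b\wedge\mathsf c'_{b^*}\wedge\mathsf d^e_{ab}\to\mathsf d^e_{a^*b^*}$&if $\res a^*-\res a=\res b^*-\res b\ne0$\\
(W5)&$\mathsf c_a\wedge\mathsf c'_b\to\mathsf d^0_{ab}$, \ $\mathsf c_a\wedge\mathsf c'_b\wedge\mathsf c'_{b^*}\to\mathsf d^1_{ab^*}$&if $\ltr a=\ltr b=\lend$ and $\res b^*=\res b+1$\\
(W6)&$\neg(\mathsf s\wedge\mathsf c_a\wedge\mathsf c'_b\wedge\mathsf d^e_{ab})$&if $e\in\{0,1\}$ and $(\ltr a,\ltr b)\notin Q_e$\\
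(W7)&$\Span_2\bigl((\mathsf u\wedge\mathsf f',\mathsf f'_0,\mathsf f'_1),(\mathsf s\wedge\mathsf c'_\Gamma,\mathsf c'_{\{\lend\}},\mathsf c'_{\{\rend\}})\bigr)$\\\hline
(W8)&$\mathsf c_a\wedge\mathsf c'_b\to\mathsf d^\star_{ab}$&if $\ltr a,\ltr b\in\Gamma_\star$\\
(W9)&$\mathsf c_a\wedge\mathsf c'_b\wedge\mathsf d^\star_{ab}\to\mathsf r_i$&if $\ltr a\in\Gamma_i$ and $\ltr b\in\Gamma'_i$\\
(W10)&$\mathsf u\wedge\mathsf u'\to\LC(\mathsf r_i)$, \ $\neg(\mathsf r_=\wedge\mathsf r_{\ne})$\\\hline
\end{tabular}
\caption{The conjuncts of $\Wire$. Here $a,a^*,b,b^*$ range over types.}\label{TabWire}
\end{table}

From here through Proposition \ref{PropWires}, assume that $\alpha$ includes the conjuncts of $\Wire$ and holds on a mesh.

\begin{definition}
A \emph{column frame} is an interval contained in $|\mathsf f|$ that meets both $|\mathsf f_0|$ and $|\mathsf f_1|$. A \emph{column cell} is a pair $(a,I)$, where $a$ is a type and $I\subseteq|\mathsf c_a|$ is an interval. Its letter and residue are those of $a$.

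A \emph{column chain} is a sequence $C_0,\dots,C_N$ of column cells in which consecutive cells have overlapping intervals and different residues. Its \emph{levels} are defined by $\ell(0)=0$ and $\ell(j+1)=\ell(j)\pm1$, the sign being that of the change of residue in $\mathbb Z_3$. Its \emph{carrier} is the union of its intervals. The chain is a \emph{column wire for $w_n$} if its levels lie in $[0,n]$, $\ell(N)=n$, and each $C_j$ has letter $w_n(\ell(j))$.

Row frames, cells, chains and wires are defined in the same way from the primed variables.
\end{definition}

By (W1), the carrier of a column chain is an interval contained in $|\mathsf u|$. We say that a column cell $(a,I)$ and a row cell $(b,J)$ are \emph{$e$-linked} if $\mathsf d^e_{ab}$ is true at some good point of $I\times J$. By (W3) and Lemma \ref{LemCell}, it is then true at all of them.

The levels of a wire may go down as well as up. The following discrete mountain climbing lemma (cf.\ \cite{GPY}) shows that two chains can nevertheless be read in step.

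\begin{lemma}\label{LemClimb}
Let $C_0,\dots,C_N$ be a column chain and $C'_0,\dots,C'_M$ a row chain, with levels $\ell$ and $\ell'$ in $[0,n]$, where $\ell(N)=n\ge1$. If $C_0$ and $C'_0$ are $e$-linked, then $C'_M$ is $e$-linked to some $C_i$ with $\ell(i)=\ell'(M)$.
\end{lemma}

\begin{proof}
We may assume that $M\ge1$. Consider the graph on the pairs $(i,j)$ with $\ell(i)=\ell'(j)$, in which two pairs are adjacent if they differ by $1$ in each coordinate. By (W4), applied at a good point of the product of the two overlaps, the property that $C_i$ and $C'_j$ are $e$-linked passes along edges. So it suffices to find a vertex $(i,M)$ in the component of $(0,0)$. Since $(0,0)$ has degree $1$, its component has another vertex of odd degree. We check that every vertex $(i,j)\ne(0,0)$ with $j<M$ has even degree.

Let $u$ and $d$ count the neighbours of $i$ at a higher and at a lower level, and define $u',d'$ similarly for $j$. The degree is $uu'+dd'$. If neither index is an end of its chain, then $u+d=u'+d'=2$, so the degree is even. Otherwise exactly one index is an end, because $(N,0)$ is not a vertex. The common level is then $0$ or $n$, so all three neighbours lie on the same side of it and the degree is $2$.
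\end{proof}

\begin{lemma}\label{LemNext}
If there is a column wire for $w_n$, then every row frame contains the carrier of a row wire for $w_{n+1}$. The same holds with rows and columns exchanged.
\end{lemma}

\begin{proof}
We use only (W1)--(W7), so the second claim follows by symmetry. Let $C_0,\dots,C_N$ be the given wire, let $I$ be its carrier, and let $Y$ be a row frame. Choose $x\in D\cap I$. Apply (W7) and Lemma \ref{LemSpan}(a) to $\{x\}\times Y$. We get an interval $J\subseteq Y$ that is covered by the sets $|\mathsf c'_b|$, meets one of them with $\ltr b=\lend$ and one with $\ltr b=\rend$, and is such that $\mathsf s$ holds on $\{x\}\times J$. By (W3) and Lemma \ref{LemCell}, $\mathsf s$ is true at all good points of $I\times J$.

Regard each component of a set $|\mathsf c'_b|\cap J$ as a row cell of type $b$. Since $J$ is connected, some finite sequence of these cells, each overlapping the next, leads from a cell with letter $\lend$ to one with letter $\rend$. Let $C'_0,\dots,C'_M$ be a shortest such sequence. Then only $C'_0$ has letter $\lend$ and only $C'_M$ has letter $\rend$. Consecutive cells have different types, so by the mirror image of (W2) the sequence is a chain whose levels satisfy $\ell'(1)=1$.

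Let $j^*$ be the least $j\ge1$ with $\ell'(j)\in\{0,n+1\}$, or $M$ if there is none. Fix $j\le j^*$ and $e\in\{0,1\}$ with $0\le\ell'(j)-e\le n$. The chain $C'_e,\dots,C'_j$ has levels $\ell'-e$, and these lie in $[0,n]$. By (W5), its first cell is $e$-linked to $C_0$. By Lemma \ref{LemClimb}, $C'_j$ is $e$-linked to a cell of the given wire with letter $w_n(\ell'(j)-e)$. By (W6), this letter and the letter of $C'_j$ form a pair in $Q_e$.

It follows from \eqref{EqSucc} that $C'_j$ has letter $w_{n+1}(\ell'(j))$ for every $j\le j^*$. In particular $\ell'(j^*)\ne0$, because only $C'_0$ has letter $\lend$. Nor can $\ell'(j^*)$ lie in $[1,n]$, for then $j^*=M$ and $C'_M$ would not have letter $\rend$. Hence $\ell'(j^*)=n+1$, the letter of $C'_{j^*}$ is $\rend$, and $j^*=M$. The chain is a wire for $w_{n+1}$.
\end{proof}

\begin{proposition}\label{PropWires}
Suppose that each of $\mathrm{seed}$ and $\mathrm{seed}'$ is true at some good point, and that there are a column frame and a row frame. Then we can choose numbers $x^X_m\in D\cap X$ for every column frame $X$, and $y^Y_m\in E\cap Y$ for every row frame $Y$, where $m\in\N$, such that:
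\begin{enumerate}
\item if $R_i(m,m')$, then $\rho_i$ is true at $(x^X_m,y^Y_{m'})$;
\item for each $X$, the numbers $x^X_m$ lie in pairwise distinct components of $|\mathsf u|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The seeds give a column wire and a row wire for $w_1$. By Lemma \ref{LemNext} and induction, every frame contains a wire for each $w_n$ with $n\ge2$. Choose such a wire for $w_{t(m)}$ in $X$, and let $x^X_m\in D$ lie in one of its cells of level $o(m)$. Choose $y^Y_m\in E$ in the same way.

(a) Let $l\ge1$ be given by Lemma \ref{LemWords}(b). In the column wire, take the subchain that ends at the first cell of level $o(m)+l$ and starts at the last earlier cell of level $o(m)$. Take the corresponding subchain of the row wire. Both have levels in $[0,l]$ and end at level $l$, and their first cells are $\star$-linked by (W8). By Lemma \ref{LemClimb} and (W9), $\mathsf r_i$ is true at a good point of the product of the two wires' carriers. By (W10) and Lemma \ref{LemCell}, it is true at $(x^X_m,y^Y_{m'})$. So is $\mathsf c_{\Gamma_\star}\wedge\mathsf c'_{\Gamma_\star}$.

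(b) Let $m\ne m'$. By (a), $\mathsf r_=$ is true at $(x^X_m,y^Y_m)$ and $\mathsf r_{\ne}$ is true at $(x^X_{m'},y^Y_m)$. If $x^X_m$ and $x^X_{m'}$ were in the same component of $|\mathsf u|$, Lemma \ref{LemCell} would make both variables true at both points, contrary to (W10).
\end{proof}

We now turn to the construction of models of $\Wire$. A \emph{layout} consists of a separated family of intervals on each axis, called \emph{frames}, together with a separated family $(U^Z_n)_{n\ge1}$ of intervals in the middle third of each frame $Z$, called \emph{envelopes}. We say that $U^Z_{t(m)}$ has \emph{index} $m$. When we build a model, setting $|\mathsf q|=U$ means making $\mathsf q$ true exactly on $U\times\R$ for a column variable, and on $\R\times U$ for a row variable.

\begin{proposition}\label{PropLayout}
Every layout has a model in which $\Wire$ holds everywhere, and which has the following properties.
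\begin{enumerate}
\item The sets $|\mathsf f|$, $|\mathsf f_0|$, $|\mathsf f_1|$ and $|\mathsf u|$ are the unions of, respectively, the column frames, their first quarters, their last quarters, and their envelopes. The formula $\mathrm{seed}$ holds on some vertical line through each column frame. The same holds for rows.
\item Each envelope with an index contains the closure of an interval, called its \emph{core}. The formula $\rho_i$ is true exactly on the products of a column core of index $m$ and a row core of index $m'$ such that $R_i(m,m')$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each $U^Z_n$ place an increasing affine image of the intervals $(l-\frac23,l+\frac23)$, for $0\le l\le n$, with closures inside the envelope. Call the $l$th interval the cell of level $l$, and give it the type $(w_n(l),l\bmod 3)$. Let $|\mathsf c_a|$ and $|\mathsf c'_a|$ be the unions of the column and row cells of type $a$. Interpret the other column and row variables as in (a). All these sets are regular open by Lemma \ref{LemSep}. Distinct cells on one axis overlap only if they are consecutive in an envelope, so (W1) and (W2) hold. The core of an envelope of index $m$ is its cell of level $o(m)$.

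Consider a column cell of type $a$ and level $l$, and a row cell of type $b$ and level $l'$. On their product, make $\mathsf d^e_{ab}$ true, for $e\in\{0,1\}$, if $l'=l+e$. Make $\mathsf d^\star_{ab}$ true there if the two envelopes have indices $m,m'$ and $l-o(m)=l'-o(m')$. Make $\mathsf s$ true on all products $U^X_n\times U^Y_{n+1}$. Make $\mathsf r_i$ true on the product of two envelopes if they have indices $m,m'$ with $R_i(m,m')$. These variables are false elsewhere.

Now (W3), (W4), (W5), (W8) and (W10) are immediate. Condition (W6) follows from \eqref{EqSucc}, and (W9) and claim (b) follow from Lemma \ref{LemWords}. For (W7), let $x\in U^X_n$ and let $Y$ be a row frame of the layout. On $\{x\}\times Y$, the formula $\mathsf s\wedge\mathsf c'_\Gamma$ defines the union of the cells in $U^Y_{n+1}$. This is an interval in the middle third of $Y$ that begins with a $\lend$ cell and ends with a $\rend$ cell, so Lemma \ref{LemSpan}(b) applies. The primed variables in the mirror images are interpreted symmetrically.
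\end{proof}

\section{Third-order arithmetic}\label{SecThird}

In this section we rewrite $\Sigma^2_1$ sentences in a form that can be tested at a single point by a closure operator. We use standard facts about the lightface classes $\Pi^0_1$, $\Pi^0_2$ and $\Sigma^1_1$, for which see \cite{Rogers}.

\begin{definition}
An \emph{assignment} is a function $A\colon\Can\to\{0,1\}$. A \emph{literal} is a pair $(a,e)\in\Can\times\{0,1\}$, and it is \emph{true under $A$} if $A(a)=e$. A \emph{constraint} is a triple of infinite sequences of literals. The assignment $A$ \emph{satisfies} the constraint if at least one of the three sequences has only finitely many false terms. A set of constraints is \emph{solvable} if some assignment satisfies all its members.
\end{definition}

\begin{lemma}\label{LemNormal}
From a $\Sigma^2_1$ sentence $\Phi$ one can compute an index of a $\Sigma^1_1$ set $\mathcal H$ of constraints that is solvable if and only if $\Phi$ is true.
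\end{lemma}

\begin{proof}
By the usual quantifier manipulations, we may write $\Phi$ as $\exists B\,\forall X_1\exists Y_1\cdots\forall X_m\exists Y_m\,\theta$, where $\theta$ is an arithmetical condition on $\vec X$, $\vec Y$ and the $2m$ bits $B(X_i)$, $B(Y_i)$. By the axiom of choice, we may replace each $Y_i$ by the value $F_i(X_1,\dots,X_i)$ of a Skolem function. Regard all the bits $B(X)$ and $F_i(X_1,\dots,X_i)(n)$ as Boolean unknowns.

Let $\xi=(\vec X,\vec Y,\vec e\,)$ be a tuple that falsifies $\theta$, where $\vec e\in\{0,1\}^{2m}$. List as $L^\xi_0,L^\xi_1,\dots$ the literals
\[F_i(X_1,\dots,X_i)(n)\ne Y_i(n),\qquad B(X_i)\ne e_i,\qquad B(Y_i)\ne e_{m+i}\qquad(1\le i\le m,\ n\in\N).\]
Then $\Phi$ is true if and only if the unknowns can be chosen so that, for each such $\xi$, some $L^\xi_n$ is true. Introduce further unknowns $S^\xi_n$, subject to the requirements
\[\neg S^\xi_0,\qquad \neg S^\xi_{n+1}\vee S^\xi_n\vee L^\xi_n\ \text{ for all }n,\qquad S^\xi_n\ \text{ for all but finitely many }n.\]
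These requirements imply that some $L^\xi_n$ is true. Conversely, if some $L^\xi_n$ is true, we meet them by setting $S^\xi_n=\bigvee_{j<n}L^\xi_j$.

A disjunction of at most three literals is expressed by a constraint with constant sequences. The last requirement is expressed by a constraint with three equal sequences. Finally, name the unknowns by elements of $\Can$ through a computable injection. The resulting set $\mathcal H$ is a computable image of an arithmetical set, so it is $\Sigma^1_1$, uniformly in $\Phi$.
\end{proof}

Fix $\mathcal H$ for the rest of the section. Using a computable pairing function, identify $z\in\Can$ with the sequence of its \emph{components} $z_0,z_1,\ldots\in\Can$. Let $\mathbf 0$ be the zero sequence, and for $b\ne\mathbf 0$ let $\iota(b)$ be the position of the first $1$ in $b$. Define $\dec\colon\Can\to\Can$ by
\[\dec(b)(n)=\limsup_{j\to\infty}b_n(j).\]
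This map is arithmetical and surjective, and changing finitely many bits of $b$ does not affect $\dec(b)$.

A \emph{description} is a triple $d=(c,\epsilon,(b^i)_{i\in\N})$, where $c\colon\N\to\{0,1,2,3\}$, $\epsilon\colon\N\to\{0,1\}$, and $b^i\in\Can$ has $\iota(b^i)=i$. Suppose that $c$ takes each of the values $1,2,3$ infinitely often. Then $d$ \emph{describes} the constraint whose $j$th sequence lists the literals $(\dec(b^i),\epsilon(i))$ with $c(i)=j$, in increasing order of $i$.

The space of descriptions is computably homeomorphic to $\Can$, and the descriptions of members of $\mathcal H$ form a $\Sigma^1_1$ set. Such a set is the projection of a $\Pi^0_2$ subset of $\Can^2$. We can therefore compute a decidable predicate $G$ such that $d$ describes a member of $\mathcal H$ if and only if, for some $g\in\Can$, $G(d\rs n,g\rs n)$ holds for infinitely many $n$.

\begin{definition}
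A \emph{code} is a triple $v=(d,g,I)$, where $d$ is a description, $g\in\Can$ and $I\subseteq\N$. We identify the space of codes with $\Can$ by a computable homeomorphism. Let $L(v)$ be the set of $i\in I$ for which there is $n\le i$ such that $G(d\rs n,g\rs n)$ holds and $I\cap[n,i)=\varnothing$. For $j\in\{1,2,3\}$ and $e\in\{0,1\}$, put
\[K_0(v)=\{b\ne\mathbf 0:\iota(b)\in L(v)\},\qquad K_{je}(v)=\{b^i:c(i)=j\text{ and }\epsilon(i)=e\}.\]
We let $\lambda$ range over the seven subscripts $0$ and $je$.
\end{definition}

Whether $i\in L(v)$ can be computed from finitely many bits of $v$. If $L(v)$ is infinite, then $d$ describes a member of $\mathcal H$. Conversely, if $d$ describes a member of $\mathcal H$ and $I$ is infinite, then $L(d,g,I)$ is an infinite subset of $I$ for some $g$.

\begin{lemma}\label{LemDisjoint}
Suppose that $A$ satisfies every member of $\mathcal H$, and let $v$ be a code. Put $B_0=K_0(v)$, and for $j=1,2,3$ put
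\[B_j=\bigcup_{e<2}\{b\in K_{je}(v):A(\dec(b))\ne e\}.\]
Then the closures of $B_0,\dots,B_3$ have no common point.
\end{lemma}

\begin{proof}
The map $b\mapsto c(\iota(b))$ is locally constant on $\Can\setminus\{\mathbf 0\}$, with value $1$ on $B_1$ and value $2$ on $B_2$. So a common point would have to be $\mathbf 0$, and $\iota$ would be unbounded on each $B_j$. Then $L(v)$ would be infinite, and $d$ would describe a member of $\mathcal H$ with infinitely many false terms in each sequence. This contradicts the assumption on $A$.
\end{proof}

For finite binary strings $\sigma_m$, we write $\sigma_m\to v$ if each finite initial segment of $v$ is an initial segment of almost all $\sigma_m$.

\begin{lemma}\label{LemApprox}
One can compute decidable relations $P_\lambda(k,\sigma,\pi)$, where $k\in\N$ and $\sigma,\pi$ are binary strings of equal length, such that for all codes $v$ and all $z\in\Can$:
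\begin{enumerate}
\item if $z_k\in K_\lambda(v)$, then $P_\lambda(k,v\rs n,z\rs n)$ holds for almost all $n$;
\item if $\sigma_m\to v$ and $P_\lambda(k,\sigma_m,z\rs|\sigma_m|)$ holds for all $m$, then $z_k\in K_\lambda(v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the set of pairs $(v,z)$ with $z_k\in K_\lambda(v)\cup\{\mathbf 0\}$. For $\lambda=0$, it is defined by requiring, for every $i$, that $\iota(z_k)=i$ imply $i\in L(v)$. For $\lambda=je$, we require instead that it imply $c(i)=j$, $\epsilon(i)=e$ and $z_k=b^i$. So the set is $\Pi^0_1$, and it is the set of branches of a tree that is decidable uniformly in $k$. Let $P_\lambda(k,\sigma,\pi)$ say that $(\sigma,\pi)$ belongs to this tree and that $\pi$ has a $1$ in the $k$th component. Both claims follow, the second because the tree is closed under initial segments.
\end{proof}

\section{The reduction}\label{SecRed}

In this section we express the solvability of $\mathcal H$ by a modal formula. Informally, each $z\in\Can$ determines a horizontal line, which carries the bit $A(\dec(z_k))$ across the $k$th of a sequence of frames. Each code determines a vertical line in that frame, on which one constraint is tested.

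Through computable bijections, we regard column indices as pairs $(k,\sigma)$ and row indices as strings $\tau$, where $k\in\N$ and $\sigma,\tau$ are finite binary strings. We apply Section \ref{SecWires} to equality and inequality on $\N$ and to the relations
\begin{align*}
R_{\rm sel}((k,\sigma),\tau)&\iff|\tau|=k,\\
R_\lambda((k,\sigma),\tau)&\iff|\tau|\ge|\sigma|\text{ and }P_\lambda(k,\sigma,\tau\rs|\sigma|).
\end{align*}
Take new column variables $\mathsf g,\mathsf g_0,\mathsf g_1,\mathsf{on}$, and further new variables $\mathsf l_0,\mathsf l_1,\mathsf l'_0,\mathsf l'_1,\mathsf m,\mathsf{sel},\mathsf p$. Put
\[\kappa_\lambda:=\neg\mathsf u\wedge\Diamond_1\Diamond_2(\mathsf{on}\wedge\rho_\lambda).\]
Let $\alpha$ be the conjunction of $\Wire$, the formulas declaring the new column variables, and the formulas in Table \ref{TabMain}. Let
\[\varphi:=\Box_2\Box_1\alpha\wedge\Diamond_1\mathrm{seed}\wedge\Diamond_2\mathrm{seed}'\wedge\Diamond_1\mathsf g\wedge\Diamond_2\mathsf f'\wedge\bigwedge_{e<2}(\Diamond_1\Box_2\mathsf l_e\wedge\Diamond_2\Box_1\mathsf l'_e).\]

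\begin{table}[ht]\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}\hline
(M1)&$\Span_1\bigl((\mathsf f',\mathsf l_0,\mathsf l_1),(\mathsf g\wedge\mathsf m,\mathsf g_0,\mathsf g_1)\bigr)$\\
(M2)&$\Span_2\bigl((\mathsf g,\mathsf l'_0,\mathsf l'_1),(\mathsf f'\wedge\mathsf m,\mathsf f'_0,\mathsf f'_1)\bigr)$\\
(M3)&$\Span_1\bigl((\mathsf g\wedge\mathsf f',\mathsf g_0,\mathsf g_1),(\mathsf f\wedge\mathsf{sel},\mathsf f_0,\mathsf f_1)\bigr)$\\
(M4)&$\mathsf{sel}\wedge\rho_{\rm sel}\to\mathsf{on}$\\
(M5)&$\mathsf f\to\LC_1(\mathsf p)$\\
(M6)&$\mathsf f\wedge\mathsf f'\to\neg\bigl(\Diamond_2\kappa_0\wedge\bigwedge_{j=1}^3\Diamond_2((\kappa_{j0}\wedge\mathsf p)\vee(\kappa_{j1}\wedge\neg\mathsf p))\bigr)$\\\hline
\end{tabular}
\caption{The remaining conjuncts of $\alpha$.}\label{TabMain}
\end{table}

\begin{proposition}\label{PropBuild}
If $\mathcal H$ is solvable, then there is a model in which $\alpha$ holds everywhere and $\varphi$ is true at the origin.
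\end{proposition}

\begin{proof}
Let $A$ satisfy every member of $\mathcal H$.
\medskip

\noindent{\sc The layout.} The row frames are $Y_n=(4^{-n},2\cdot4^{-n})$, for $n\in\N$. On the horizontal axis, choose a separated family $(X_{n,k})_{k\in\N}$ in the middle third of each $Y_n$. These are the column frames.

In the middle third of each frame $Z$, construct a ternary Cantor set. Write $Z_\sigma$ for the closed intervals of the construction, and $z^Z$ for the point of $\bigcap_nZ_{z\rs n}$. The \emph{gap of $\sigma$} is the open middle third of $Z_\sigma$. In a row frame, place the closure of the envelope of index $\tau$ in the gap of $\tau$. In $X_{n,k}$, place the closure of the envelope of index $(k,\sigma)$ in the gap of $\sigma$. In each frame, put all the remaining envelopes, as a separated family, in a part of the middle third away from the Cantor set and its gaps. Apply Proposition \ref{PropLayout}.
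\medskip

\noindent{\sc The new variables.} Let $|\mathsf g|=\bigcup_nY_n$, and let $|\mathsf g_0|$ and $|\mathsf g_1|$ be the unions of the first and of the last quarters of the $Y_n$. Let $|\mathsf{on}|$ be the union, over all $n$, $k$ and $\sigma$, of the core of index $(k,\sigma)$ in $X_{n,k}$. These sets are regular open by Lemma \ref{LemSep}. Let $\mathsf m$ define $\bigcup_nY_n\times Y_n$, and let $\mathsf l_0,\mathsf l_1,\mathsf l'_0,\mathsf l'_1$ define the half-planes $x<0$, $x>2y$, $y<0$ and $y>2x$.

Put $k(y)=|\tau|$ if $y$ lies in a row envelope of index $\tau$, and $k(y)=0$ otherwise. Make $\mathsf{sel}$ true at $(x,y)$ exactly when $x\in\bigcup_nX_{n,k(y)}$. Finally, make $\mathsf p$ true exactly on the segments $X_{n,k}\times\{z^{Y_{n'}}\}$ with $A(\dec(z_k))=1$.

Lemma \ref{LemSpan}(b) applies to (M1), (M2) and (M3). Condition (M4) follows from Proposition \ref{PropLayout}(b), and (M5) is immediate. Every conjunct of $\varphi$ after the first is true at the origin. It remains to verify (M6).
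\medskip

\noindent{\sc Condition (M6).} Let $X=X_{n,k}$ and $Y=Y_{n'}$. We claim that if $\kappa_\lambda$ is true at $(x,y)\in X\times Y$, then $x=v^X$ and $y=z^Y$ for some $v,z$ with $z_k\in K_\lambda(v)$.

There are $x_m\in X$ converging to $x$ such that $\Diamond_2(\mathsf{on}\wedge\rho_\lambda)$ is true at $(x_m,y)$. Each $x_m$ lies in the core of some index $(k,\sigma_m)$. Since $x$ is in no envelope, it is in the closure of no single core, and so $|\sigma_m|\to\infty$. Passing to a subsequence, we have $\sigma_m\to v$ for some $v$, and then $x=v^X$.

By Proposition \ref{PropLayout}(b), $y$ is in the closure of the union of the gaps of those $\tau$ with $R_\lambda((k,\sigma_m),\tau)$. These gaps lie in the finitely many closed intervals $Y_\pi$ with $P_\lambda(k,\sigma_m,\pi)$, so $y$ lies in one of those intervals. Since $|\sigma_m|\to\infty$, we have $y=z^Y$ for some $z$, and $P_\lambda(k,\sigma_m,z\rs|\sigma_m|)$ holds for all $m$. Lemma \ref{LemApprox}(b) now gives the claim.

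Suppose that (M6) fails at $(x,y)\in X\times Y$. By the claim, $x=v^X$ for some code $v$. By the claim and the definition of $\mathsf p$, the number $y$ lies in the closure of $\{z^Y:z_k\in B_j\}$ for each $j\le3$, where the $B_j$ are as in Lemma \ref{LemDisjoint}. Since $z\mapsto z^Y$ is a closed embedding and $z\mapsto z_k$ is continuous, the closures of the $B_j$ have a common point. This contradicts that lemma.
\end{proof}

For the converse we face the problem described in the introduction. The horizontal lines that represent elements of $\Can$ need not belong to the mesh, so we know only that $\alpha$ holds on some short segment of each.

\begin{proposition}\label{PropExtract}
If there is a model in which $\alpha$ holds on a mesh and $\varphi$ is true at the origin, then $\mathcal H$ is solvable.
\end{proposition}

\begin{proof}
Since $\Box_2\Box_1\alpha$ is true at the origin, all points of the two axes near the origin are good. Fix $\eta>0$ such that $\Box_1\alpha$ holds on $\{0\}\times(-\eta,\eta)$.
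\medskip

\noindent{\sc Frames.} Let $\varepsilon>0$. By $\varphi$, there are $x_0,x_1\in(-\varepsilon,\varepsilon)$ with $\Box_2\mathsf l_e$ true at $(x_e,0)$. Also, the open set $|\mathsf f'|$ has $0$ in its closure, so it contains elements of $E$ arbitrarily near $0$. For such a $y$ close enough to $0$, the segment $(-\varepsilon,\varepsilon)\times\{y\}$ is a span for $(\mathsf f',\mathsf l_0,\mathsf l_1)$. By (M1) and Lemma \ref{LemSpan}(a), some interval inside $(-\varepsilon,\varepsilon)\cap|\mathsf g|$ meets both $|\mathsf g_0|$ and $|\mathsf g_1|$. Applying (M3) over this interval, we obtain:
\begin{quote}
$(*)$ For every $\varepsilon>0$ and every $y\in E\cap|\mathsf f'|$, there is a column frame $X^+\subseteq(-\varepsilon,\varepsilon)$ such that $\mathsf{sel}$ holds on $X^+\times\{y\}$.
\end{quote}
The same argument with (M2) in place of (M1) gives a row frame inside $(-\eta,\eta)$. Shrinking it slightly, we obtain a row frame $Y$ with $\overline Y\subseteq|\mathsf f'|\cap(-\eta,\eta)$. The formula $\varphi$ also supplies the seeds, so Proposition \ref{PropWires} applies. We write $y_\tau$ for $y^Y_\tau$.
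\medskip

\noindent{\sc Horizontal lines.} For $z\in\Can$ define
\[y(z)=\sup_n\ \inf\{y_\tau:\tau\text{ extends }z\rs n\}\in\overline Y.\]
This function is a supremum of locally constant functions, so it is lower semicontinuous. Moreover, there are strings $\tau_n$ extending $z\rs n$ such that $y_{\tau_n}\to y(z)$.

For $N\ge1$, let $S_N$ be the set of $z$ such that $\alpha$ holds on $(-\frac1N,\frac1N)\times\{y(z)\}$. By the choice of $\eta$, these sets cover $\Can$. Regard each $z$ as the sequence of its components, and give $\Can^\N$ the product of the \emph{discrete} topologies. This space is completely metrizable, so some $S_N$ is dense in a basic open set
\[F=\{z:z_l=r_l\text{ for all }l<k\}.\]
Fix $N$, $k$ and $F$. Density means that for each $z\in F$ and each $k'$, some member of $S_N$ has the same first $k'$ components as $z$.

For $i\in\N$ let $F_i=\{z\in F:\iota(z_k)=i\}$, and let $s_i$ be the supremum of $y(z)$ over $F_i$. By lower semicontinuity in the usual topology, some member of $F_i$ has an initial segment $\pi_i$ such that $s_i-2^{-i}<y(z)\le s_i$ for all $z\in F_i$ extending $\pi_i$.

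For each $a\in\Can$ there is $z^{i,a}\in S_N\cap F_i$ that extends $\pi_i$ and satisfies $\dec(z^{i,a}_k)=a$. Indeed, take $z\in F_i$ extending $\pi_i$. These two conditions involve only finitely many bits of $z_k$, so we can alter the other bits of $z_k$ to get $\dec(z_k)=a$. Then apply density, with $k'>k$ so large that $\pi_i$ involves only the first $k'$ components.

Choose an infinite set $I\subseteq\N$ along which $s_i$ converges, say to $y^*\in\overline Y$. Then
\begin{equation}\label{EqLimit}
y(z^{i,a})\to y^*\quad\text{as }i\to\infty\text{ in }I,\text{ uniformly in }a.
\end{equation}

\noindent{\sc The assignment.} Choose a positive $\varepsilon\le\frac1N$ such that $\alpha$ holds on $(-\varepsilon,\varepsilon)\times\{y^*\}$. Apply $(*)$ to $\varepsilon$ and $y_{0^k}$ to obtain $X^+$. By (M5) and connectedness, $\mathsf p$ is constant on every segment $X^+\times\{y(z^{i,a})\}$. Call its value $A_i(a)$. Define $A(a)$ to be $1$ if $A_i(a)=1$ for infinitely many $i\in I$, and $0$ otherwise. In either case, $A_i(a)=A(a)$ for infinitely many $i\in I$.
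\medskip

\noindent{\sc Vertical lines.} Choose a column frame $X$ with $\overline X\subseteq X^+$, and write $x_\sigma$ for $x^X_{(k,\sigma)}$. By Proposition \ref{PropWires}(a), $\mathsf{sel}\wedge\rho_{\rm sel}$ is true at $(x_\sigma,y_{0^k})$. By (M4), $\mathsf{on}$ holds on the whole line $\{x_\sigma\}\times\R$.

For a code $v$, let $x(v)\in\overline X$ be the limit of a convergent subsequence of $(x_{v\rs n})_{n\in\N}$. The terms of this sequence lie in distinct components of the open set $|\mathsf u|$, so $x(v)\notin|\mathsf u|$. We claim that
\begin{equation}\label{EqKappa}
\text{if }z\in S_N\text{ and }z_k\in K_\lambda(v),\text{ then }\kappa_\lambda\text{ is true at }(x(v),y(z)).
\end{equation}
This point is good, so it satisfies $\neg\mathsf u$. By Lemma \ref{LemApprox}(a), for almost all $n$ the relation $R_\lambda((k,v\rs n),\tau)$ holds whenever $\tau$ extends $z\rs n$. For these $n$ and $\tau$, the formula $\mathsf{on}\wedge\rho_\lambda$ is true at $(x_{v\rs n},y_\tau)$. Since $y(z)$ is a limit of such $y_\tau$, the formula $\Diamond_2(\mathsf{on}\wedge\rho_\lambda)$ is true at $(x_{v\rs n},y(z))$ for almost all $n$. This proves \eqref{EqKappa}.
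\medskip

\noindent{\sc The constraints.} Suppose that $A$ does not satisfy some constraint in $\mathcal H$. We build a description $d$ of this constraint. List its literals, taking one from each of the three sequences in rotation. On reaching a literal $(a,e)$ of the $j$th sequence, choose $i\in I$, larger than all previous choices, such that $A_i(a)=A(a)$. Put $c(i)=j$, $\epsilon(i)=e$ and $b^i=z^{i,a}_k$. For each $i$ that is never chosen, put $c(i)=\epsilon(i)=0$ and take any $b^i$ with $\iota(b^i)=i$.

Since $d$ describes a member of $\mathcal H$, there is a code $v=(d,g,I)$ for which $L(v)$ is an infinite subset of $I$. By \eqref{EqKappa}, $\kappa_0$ is true at $(x(v),y(z^{i,\mathbf 0}))$ for every $i\in L(v)$. By \eqref{EqLimit}, $\Diamond_2\kappa_0$ is true at $(x(v),y^*)$.

Next, let $(a,e)$ be a false term of the $j$th sequence, and let $i$ be the number chosen for it. At $(x(v),y(z^{i,a}))$, the formula $\kappa_{je}$ is true by \eqref{EqKappa}, while $\mathsf p$ has the value $A_i(a)=A(a)\ne e$. Each of the three sequences has infinitely many false terms. Hence, by \eqref{EqLimit}, the formula $\Diamond_2((\kappa_{j0}\wedge\mathsf p)\vee(\kappa_{j1}\wedge\neg\mathsf p))$ is true at $(x(v),y^*)$ for $j=1,2,3$.

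But $(x(v),y^*)$ is a good point of $|\mathsf f|\times|\mathsf f'|$, so it satisfies both $\mathsf f\wedge\mathsf f'$ and (M6). This is a contradiction. Therefore $A$ satisfies every member of $\mathcal H$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{ThmMain}
$\Log(\R\times\R)$ is $\Pi^2_1$-complete.
\end{theorem}

\begin{proof}
The upper bound is Proposition \ref{PropUpper}. Given a $\Sigma^2_1$ sentence $\Phi$, compute $\mathcal H$ by Lemma \ref{LemNormal}, and from it compute $\alpha$, $\varphi$ and $\Theta(\varphi,\alpha)$. If $\Phi$ is true, then $\Theta(\varphi,\alpha)$ is satisfiable, by Proposition \ref{PropBuild} and Theorem \ref{ThmMesh}(b). If $\Theta(\varphi,\alpha)$ is satisfiable, then $\Phi$ is true, by Theorem \ref{ThmMesh}(a) and Proposition \ref{PropExtract}. So $\neg\Phi$ is true if and only if $\neg\Theta(\varphi,\alpha)\in\Log(\R\times\R)$.
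\end{proof}

\begin{corollary}
$\Log(\R\times\R)$ is not definable in second-order arithmetic. In particular, it is neither decidable nor recursively axiomatizable.
\end{corollary}

\begin{proof}
The set of true sentences of second-order arithmetic reduces to it, and that set is not so definable by Tarski's theorem.
\end{proof}

\begin{corollary}
There is a formula for which $\mathsf{ZFC}$ proves that it is satisfiable on $\R\times\R$ if and only if the continuum hypothesis holds.
\end{corollary}

\begin{proof}
The continuum hypothesis holds if and only if $\Can$ has a linear order in which each element has countably many predecessors. This is a $\Sigma^2_1$ statement, since a subset of $\Can$ is countable exactly when its members all occur among the components of one $z\in\Can$. Apply the reduction to this statement. Its correctness was proved in $\mathsf{ZFC}$.
\end{proof}

\begin{corollary}
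For every $n\ge2$, the logic of $\R^n$ with one box for each coordinate is $\Pi^2_1$-complete. This remains true if we add a box for the Euclidean interior, as in \cite{BBCS}, or the universal modality.
\end{corollary}

\begin{proof}
The proof of Proposition \ref{PropUpper} still applies. A formula that uses only $\Box_1$ and $\Box_2$ is evaluated separately on each plane parallel to the first two axes, so it is valid on $\R^n$ if and only if it belongs to $\Log(\R\times\R)$.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{SecConc}

We have determined the complexity of the logic of $\R\times\R$, and thereby shown that the axiomatization problem left by \cite{BBCS,Kremer} has a negative answer. With one box, $\Q$ and $\R$ have the same logic. With two, the logic of the rational plane is decidable, while that of the real plane is as complex as its definition allows.

The proof uses the Baire category theorem and connectedness in both coordinates. It therefore does not cover products in which a factor is $\Q$ or the Cantor space.

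\begin{question}
Is the logic of $\R\times\Q$, or that of $\Can\times\Can$, recursively enumerable?
\end{question}

In the models of Proposition \ref{PropBuild}, only $\mathsf p$ depends on the assignment, and every other variable can be given a Borel value. The third-order quantifier thus enters through a single variable, which suggests restricting the valuations.

\begin{question}
What is the complexity of the logic of $\R\times\R$ when variables range over Borel sets?
\end{question}

\begin{thebibliography}{99}

\bibitem{BBCS} J.~van Benthem, G.~Bezhanishvili, B.~ten Cate and D.~Sarenac. Multimodal logics of products of topologies. \emph{Studia Logica} 84 (2006), 369--392.

\bibitem{BDFK} J.~Boudou, M.~Di\'eguez, D.~Fern\'andez-Duque and P.~Kremer. Exploring the jungle of intuitionistic temporal logics. \emph{Theory and Practice of Logic Programming} 21 (2021).

\bibitem{FD} D.~Fern\'andez-Duque. Dynamic topological logic of metric spaces. \emph{Journal of Symbolic Logic} 77 (2012), 308--328.

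\bibitem{GS} D.~Gabbay and V.~Shehtman. Products of modal logics, part 1. \emph{Logic Journal of the IGPL} 6 (1998), 73--146.

\bibitem{GKWZ} D.~Gabelaia, A.~Kurucz, F.~Wolter and M.~Zakharyaschev. Products of `transitive' modal logics. \emph{Journal of Symbolic Logic} 70 (2005), 993--1021.

\bibitem{GPY} J.~E.~Goodman, J.~Pach and C.~K.~Yap. Mountain climbing, ladder moving, and the ring-width of a polygon. \emph{American Mathematical Monthly} 96 (1989), 494--510.

\bibitem{KK} A.~Kashchenko and A.~Kudinov. Topological square of logic S4.1. arXiv:2607.13240, 2026.

\bibitem{KNPZ} R.~Kontchakov, Y.~Nenov, I.~Pratt-Hartmann and M.~Zakharyaschev. Topological logics with connectedness over Euclidean spaces. \emph{ACM Transactions on Computational Logic} 14 (2013).

\bibitem{Kremer} P.~Kremer. The incompleteness of $\mathsf{S4}\oplus\mathsf{S4}$ for the product space $\R\times\R$. \emph{Studia Logica} 103 (2015), 219--226.

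\bibitem{Kudinov} A.~Kudinov. On neighbourhood product of some Horn axiomatizable logics. \emph{Logic Journal of the IGPL} 26 (2018), 316--338.

\bibitem{MT} J.~C.~C.~McKinsey and A.~Tarski. The algebra of topology. \emph{Annals of Mathematics} 45 (1944), 141--191.

\bibitem{Rogers} H.~Rogers, Jr. \emph{Theory of Recursive Functions and Effective Computability}. McGraw-Hill, 1967.

\end{thebibliography}

\end{document}
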